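\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb T^2}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Forced SQG by shear flows]{An elementary proof of non-uniqueness for forced SQG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dai and Peng on non-unique weak
solutions of the forced surface quasi-geostrophic (SQG) equation on $\TT$ with
dissipation of order $0\le\gamma<\frac32$. The two solutions start from rest and
lie in $C_t^\infty C_x^\alpha$ for all $\alpha<1-\gamma$. Their sum is a single
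Fourier mode at each time, and their difference is smooth. In place of convex
integration or spectral theory, the proof uses two differential inequalities
for a tridiagonal linear system.

\bigskip

CLASSIFICATION CODE: 35Q35, 35Q86, 35A02.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

This paper concerns the forced surface quasi-geostrophic (SQG) equation
\begin{equation}\label{sqg}
\begin{split}
\partial_t\theta+u\cdot\nabla\theta+\nu\Lambda^\gamma\theta&=f,\\
u&=T[\theta]:=\nabla^\perp\Lambda^{-1}\theta
\end{split}
\end{equation}
for $t\ge0$ and $x\in\TT=(\mathbb R/2\pi\ZZ)^2$. Here $\theta$ and $f$ have zero
mean, $\Lambda=(-\Delta)^{1/2}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. We
take $\nu=1$ if $\gamma>0$ and $\nu=0$ if $\gamma=0$, so that $\gamma=0$ is the
inviscid case. The equation comes from geophysics and serves as a
two-dimensional analogue of the 3D Euler equation \cite{CMT}.

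Two methods have produced non-unique solutions of \eqref{sqg}. The first is
convex integration. For $f=0$ it gave solutions in $C_x^{-1/5-}$ in the work of
Buckmaster, Shkoller and Vicol \cite{BSV} and of Isett and Ma \cite{IM}. With a
force, the regularity $C_x^{0-}$ was reached by Dai and Peng \cite{DP}, who also
allow dissipation, and by Bulut, Huynh and Palasek \cite{BHP}. The force was
later removed in the inviscid case by Dai, Giri and Radu \cite{DGR} and by Isett
and Looi \cite{IL}.

The second method is Vishik's self-similar instability \cite{Vis}. Castro,
Faraco, Mengual and Solera \cite{CFMS} carried it out for forced inviscid SQG on
$\mathbb R^2$. Mengual and Solera \cite{MS} treated the dissipative equation on
$\mathbb R^2$, where they reach the same spatial regularity of $\theta$ as we do
below. They avoid nonlinear estimates by a device of Golovkin \cite{Gol}, revived
by Dolce and Mescolini \cite{DM}. They still need the unstable vortex constructed
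in \cite{CFMS} and a spectral perturbation argument.

Our aim is to prove the theorem of \cite{DP} using only Fourier series,
Gr\"onwall's inequality and the Arzel\`a--Ascoli theorem. We switch on one
sinusoidal shear flow at a time, and let each amplify the perturbation left by
the previous one.

Several ingredients are borrowed. The reduction to a linear equation is
Golovkin's, and the same sum-difference system is the starting point of
\cite{DP}. Filonov and Khodunov \cite{FK} combined this reduction with a sequence
of time intervals accumulating at $t=0$ in a dyadic model, and our scheme is
closest to theirs. Instabilities passed from scale to scale also drive the
constructions of Palasek \cite{Pal} for a dyadic model and of Coiculescu
\cite{Coi} for the 2D Euler equation. The latter, like ours, takes a limit of
finite cascades. The tridiagonal structure and the instability of sinusoidal
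shear flows go back to Meshalkin and Sinai \cite{MeS}; for SQG see Friedlander
and Shvydkoy \cite{FS}. The quadratic form in Lemma \ref{le-energy} is a weighted
version of Arnold's energy--Casimir form \cite{Arn}. What we add is a set of
frequencies on which consecutive shear flows fit together (Lemma
\ref{le-index}), and a direct growth estimate that is unaffected by dissipation
and time cutoffs (Lemma \ref{le-growth}).

\subsection{Notion of weak solutions and main result}

For smooth $\theta$ and $\psi$, the skew-symmetry of $T$ gives
$\int\theta\,T[\theta]\cdot\nabla\psi\,dx
=-\frac12\langle\theta,[T,\nabla\psi]\theta\rangle$. The right side is a bounded
quadratic form on $\dot H^{-1/2}$, see \cite{BSV}.

\begin{Definition}\label{def-weak}
Let $f\in L^1_{loc}([0,\infty);\dot H^{-r})$ for some $r$. We call
$\theta\in L^2_{loc}([0,\infty);\dot H^{-1/2})$ a weak solution of \eqref{sqg}
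with datum $\theta_0$ if, for all $\psi\in C_c^\infty([0,\infty)\times\TT)$,
\[
\int_0^\infty\Big(\langle\theta,\partial_t\psi-\nu\Lambda^\gamma\psi\rangle
-\tfrac12\langle\theta,[T,\nabla\psi]\theta\rangle+\langle f,\psi\rangle\Big)dt
=-\langle\theta_0,\psi(0)\rangle .
\]
\end{Definition}

For $\theta_0=0$ this is the notion used in \cite{DP}. We write $C_x^\alpha$ for
the H\"older spaces, understood as $B^\alpha_{\infty,\infty}$ when $\alpha<0$. We
write $C_t^\infty X$ for the smooth maps $[0,\infty)\to X$ that are bounded
together with each of their derivatives.

\begin{Theorem}\label{thm}
Let $0\le\gamma<\frac32$. There are a force $f$ and two distinct weak solutions
$\theta,\widetilde\theta$ of \eqref{sqg} with zero datum such that
\[
\theta,\widetilde\theta\in C_t^\infty C_x^\alpha,\qquad
f\in C_t^\infty C_x^{\alpha-\gamma}\qquad\text{for every }\alpha<1-\gamma .
\]
Moreover, $\theta-\widetilde\theta$ is smooth on $[0,\infty)\times\TT$.
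\end{Theorem}

Theorem 1.2 of \cite{DP} assumes $-\frac12\le\alpha<0$, $0\le\gamma<1-\alpha$ and
$0<\zeta<\frac12$. It asserts non-uniqueness with $f\in C_t^0C_x^{2\alpha-1}$,
$\theta\in C_t^0C_x^\alpha$, and time regularity $C_t^\zeta C_x^0$. These
hypotheses give $\gamma<\frac32$, $\alpha<1-\gamma$ and
$\alpha-\gamma>2\alpha-1$. So Theorem \ref{thm} covers the whole range, with a
more regular force. The time regularity calls for a comment.

\begin{Remark}\label{rem-time}
The statement in \cite{DP} reads $\theta\in C_t^\zeta C_x^0$, while the estimate
given there, at the end of Section 5, is for
$\Lambda^{-1/2}\theta\in C_t^\zeta C_x^0$. Theorem \ref{thm}, applied with an
exponent in $(-\frac12,1-\gamma)$, gives
$\Lambda^{-1/2}\theta\in C_t^\infty C_x^0$ for every $\gamma<\frac32$. Applied
with an exponent in $(0,1-\gamma)$, it gives $\theta\in C_t^\infty C_x^0$, and
hence the printed statement, for every $\gamma<1$. For $\gamma\ge1$ the operator
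$\Lambda^{-1/2}$ cannot be dropped, because continuous solutions are then
determined by their datum and force. We verify this in Appendix \ref{sec-app},
which is not used elsewhere.
\end{Remark}

Section \ref{sec-scheme} reduces Theorem \ref{thm} to a linear problem, and
Section \ref{sec-heur} explains the choice of scales. Section \ref{sec-prep}
defines the shear flows and states the iteration step, which is proved in Section
\ref{sec-prop}. The theorem is deduced in Section \ref{sec-proof}.

\section{A linear scheme for the forced equation}\label{sec-scheme}

Write $\theta=p+m$ and $\widetilde\theta=p-m$, and set
\[
B(p,m)=T[p]\cdot\nabla m+T[m]\cdot\nabla p .
\]
Smooth functions $\theta$ and $\widetilde\theta$ both solve \eqref{sqg} exactly
when
\begin{align}
\partial_tm+B(p,m)+\nu\Lambda^\gamma m&=0,\label{lin}\\
\partial_tp+T[p]\cdot\nabla p+T[m]\cdot\nabla m+\nu\Lambda^\gamma p&=f.\label{force}
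\end{align}
We take \eqref{force} as the definition of $f$. It remains to choose $p$ so that
the linear equation \eqref{lin} has a nonzero solution that vanishes at $t=0$.

\section{Heuristics}\label{sec-heur}

This section is motivation only. A shear flow $p$ of frequency $\mu$ and
amplitude $P$ amplifies suitable perturbations of somewhat lower frequency at a
rate comparable to $P\mu$. The dissipation damps them at a rate comparable to
$\mu^\gamma$. Growth therefore wins if $P\gg\mu^{\gamma-1}$, and this allows
$\|p\|_{C^\alpha}\sim P\mu^\alpha$ to be small precisely when $\alpha<1-\gamma$.

We use the frequency $\mu\sim5^{n/2}$ during the time interval
$[\frac1{n+1},\frac1n]$, with $P$ larger than $\mu^{\gamma-1}$ by a power of $n$.
As time increases, $m$ moves to lower frequencies and grows by a factor of at
least $e^{n^2}$ on the $n$-th interval. If $m$ has size one at $t=1$, it should
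thus vanish to infinite order at $t=0$. Since the intervals shrink slowly, time
derivatives of $p$ cost only powers of $n$.

\section{Technical preparation}\label{sec-prep}

\subsection{The index set}

Let
\[
S=(1+4\ZZ)\times2\ZZ,\quad k_*=(1,0),\quad K=(0,2),\quad
M=\begin{pmatrix}1&-2\\2&1\end{pmatrix},\quad\lambda=\sqrt5 .
\]
The matrix $M$ is $\lambda$ times a rotation. We have $S\pm K=S$. Also
$S\cap(-S)=\emptyset$, so for fixed $n$ the functions $\cos(M^nk\cdot x)$,
$k\in S$, are orthogonal. A \emph{column} of $S$ is the set of its points with a
given first coordinate $k_1$. The \emph{main column} is $k_*+\ZZ K$.

Every $k\in S$ other than $k_*$ has $|k|\ge\lambda$. Hence the numbers
$q_k=1-2/|k|$ satisfy
\begin{equation}\label{q}
q_{k_*}=-1,\qquad \tfrac1{10}<q_k<1\quad\text{for }k\in S\setminus\{k_*\}.
\end{equation}

\begin{Lemma}\label{le-index}
We have $MS\subset S$ and $Mk_*=k_*+K$. No other point of the main column is
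mapped into the main column. Neither $k_*$ nor $k_*-K$ belongs to $MS$.
\end{Lemma}

\begin{proof}
The first three claims follow from $Mk=(k_1-2k_2,\,2k_1+k_2)$. The last holds
because $|Mk|\ge5$ for $k\in S\setminus\{k_*\}$.
\end{proof}

\subsection{The shear flows}

For $n\ge1$ let
\[
t_n=\frac1n,\qquad I_n=[t_{n+1},t_n],\qquad s_n=200\,n^2\lambda^{\gamma n}.
\]
Note that $\lambda^\gamma<4$. Fix $\chi\in C_c^\infty((0,1))$ with $\chi\ge0$ and
$\int\chi=1$. For $t\in I_n$ define
\begin{equation}\label{def-p}
p(t,x)=2\lambda^{-n}a(t)\cos(M^nK\cdot x),\qquad
a(t)=\frac{s_n}{|I_n|}\,\chi\Big(\frac{t-t_{n+1}}{|I_n|}\Big),
\end{equation}
so that $\int_{I_n}a=s_n$. Set $p=0$ for $t=0$ and for $t\ge1$. Then $p$ is
smooth for $t>0$, vanishes near each $t_n$, and satisfies $T[p]\cdot\nabla p=0$.
On $I_n$ we have, for all $j\ge0$,
\[
\|\partial_t^jp\|_{C^\alpha}+\|\partial_t^j\Lambda^\gamma p\|_{C^{\alpha-\gamma}}
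\le C_{j,\alpha}\,n^{2j+4}\lambda^{(\alpha+\gamma-1)n}.
\]
This tends to zero as $n\to\infty$ if $\alpha<1-\gamma$. Therefore
\begin{equation}\label{reg-p}
p\in C_t^\infty C_x^\alpha,\qquad
\Lambda^\gamma p\in C_t^\infty C_x^{\alpha-\gamma}
\qquad\text{for all }\alpha<1-\gamma .
\end{equation}

\subsection{Main iteration step}

We call a smooth function \emph{$n$-admissible with amplitude $\beta>0$} if it
equals $\beta\sum_{k\in S}b_k\cos(M^nk\cdot x)$ with real coefficients such that
\begin{equation}\label{adm}
b_{k_*}=1,\qquad\sum_{k\in S}b_k^2\le12,\qquad\sum_{k_1\ne1}b_k^2\le\frac1{100}.
\end{equation}
For integers $N\ge1$ we write $\|m\|_N=\|\Lambda^Nm\|_{L^2}$.

\begin{Proposition}\label{prop-main}
Let $n\ge1$, and let $m(t_{n+1})$ be $(n+1)$-admissible with amplitude
$\beta_{n+1}$. Then \eqref{lin} has a smooth solution $m$ on $I_n$ with this
initial value, and $m(t_n)$ is $n$-admissible with amplitude
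\begin{equation}\label{gain}
\beta_n\ge e^{s_n/4}\beta_{n+1}.
\end{equation}
For all $N\ge1$ and $\eps>0$ there is $C=C(N,\eps,\gamma)$ such that
\begin{equation}\label{upper}
\sup_{I_n}\|m\|_N\le Ce^{\eps s_n}\big(\|m(t_{n+1})\|_N+\beta_n\big).
\end{equation}
\end{Proposition}

\section{Proof of Proposition \ref{prop-main}}\label{sec-prop}

\subsection{The equation in Fourier variables}

For nonzero $k,l\in\ZZ^2$,
\[
B(e^{il\cdot x},e^{ik\cdot x})
=(l^\perp\cdot k)\Big(\frac1{|k|}-\frac1{|l|}\Big)e^{i(k+l)\cdot x}.
\]
For $l=\pm K$ the coefficient is $\pm k_1q_k$. Replacing $(l,k)$ by
$(M^nl,M^nk)$ multiplies it by $\lambda^n$. Taking real parts, we find on $I_n$
\[
B\big(p,\cos(M^nk\cdot x)\big)
=ak_1q_k\big[\cos(M^n(k+K)\cdot x)-\cos(M^n(k-K)\cdot x)\big].
\]
We factor out the damping rate $D=\nu\lambda^{\gamma(n+1)}$ of the modes with
index $k_*\pm K$, and seek
\begin{equation}\label{ansatz}
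m(t,x)=\beta_{n+1}e^{-D(t-t_{n+1})}\sum_{k\in S}c_k(t)\cos(M^nk\cdot x).
\end{equation}
Then \eqref{lin} becomes
\begin{equation}\label{ode}
c_k'=ak_1\big(q_{k+K}c_{k+K}-q_{k-K}c_{k-K}\big)-d_kc_k,\qquad
d_k=\nu\lambda^{\gamma n}\big(|k|^\gamma-\lambda^\gamma\big).
\end{equation}
The size of $d_k$ will play no role. What matters is that
\begin{equation}\label{signs}
d_{k_*}\le0,\qquad d_{k_*\pm K}=0,\qquad d_k\ge0\quad\text{for }k\ne k_* .
\end{equation}

Let $b_k$ be the coefficients of $m(t_{n+1})$ as in \eqref{adm}. The initial
values for \eqref{ode} are $c_{Mk}=b_k$ for $k\in S$, and $c_k=0$ for
$k\in S\setminus MS$. By Lemma \ref{le-index} and \eqref{adm}, at $t=t_{n+1}$ we
have
\begin{equation}\label{data}
c_{k_*}=c_{k_*-K}=0,\quad c_{k_*+K}=1,\quad
\sum_{|j|\ge2}c_{k_*+jK}^2\le\frac1{100},\quad\sum_{k\in S}c_k^2\le12 .
\end{equation}

Different columns do not interact in \eqref{ode}. On one column the coupling term
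is a bounded operator on every polynomially weighted $\ell^2$ space, and $d_k$ is
bounded below. Picard iteration in Duhamel's formula thus gives a unique real
solution on $I_n$ that decays rapidly along the column, uniformly in $t$. This
justifies the termwise differentiations below. We set
\[
y=c_{k_*},\qquad\bar y=\max_{I_n}|y|,\qquad s(t)=\int_{t_{n+1}}^ta,\qquad
|c|_N^2=\sum_{k\in S}|k|^{2N}c_k^2 .
\]

\subsection{Energy estimate}

The first lemma controls all modes in terms of $y$.

\begin{Lemma}\label{le-energy}
The sum of $q_kc_k^2$ over any column is nonincreasing in time. For all $N\ge1$,
$\eps>0$ and $t\in I_n$,
\begin{equation}\label{energy}
|c(t)|_N\le C_{N,\eps}\,e^{\eps s_n}\big(|c(t_{n+1})|_N+\bar y\big).
\end{equation}
\end{Lemma}

\begin{proof}
Fix a column and positive weights $w_k$ of at most polynomial growth. Let
$Q=\sum w_kq_kc_k^2$ and $E=\sum w_k|q_k|c_k^2$, with sums over the column. By
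\eqref{q} and \eqref{signs}, $q_kd_k\ge0$ for all $k$. So \eqref{ode} and a shift
of the index give
\begin{equation}\label{dQ}
Q'\le2ak_1\sum(w_k-w_{k+K})\,q_kc_k\,q_{k+K}c_{k+K}.
\end{equation}
The choice $w_k=1$ proves the first claim.

Now take $w_k=(|k_1|+\delta|k_2|)^{2N}$ with $0<\delta\le1$. The ratio of two
neighboring weights is at most $(1+2\delta/|k_1|)^{2N}\le1+C_N\delta/|k_1|$. We
can therefore fix $\delta=\delta(N,\eps)$, the same for all columns, so that
\[
|k_1|\,|w_k-w_{k+K}|\le\eps\min(w_k,w_{k+K}).
\]
By \eqref{dQ}, the Cauchy--Schwarz inequality and $|q_k|\le1$, we get
$Q'\le2\eps aE$.

Off the main column $Q=E$, so $E(t)\le e^{2\eps s_n}E(t_{n+1})$. On the main
column $E=Q+2y^2\le Q+2\bar y^2$. Gr\"onwall's inequality for $Q+2\bar y^2$ then
gives $E(t)\le e^{2\eps s_n}(E(t_{n+1})+2\bar y^2)$. Summing over the columns
yields \eqref{energy}, since $w_k|q_k|$ is comparable to $|k|^{2N}$ with
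constants depending only on $N$ and $\delta$.
\end{proof}

\subsection{Growth of the lowest mode}

Let $\sigma=(1-2/\sqrt5)^{1/2}>0.32$.

\begin{Lemma}\label{le-growth}
The function $y$ is nondecreasing on $I_n$, and
$y\ge\frac\sigma2\sinh(\sigma s)$.
\end{Lemma}

\begin{proof}
We work on the main column and abbreviate the index $k_*+jK$ to $j$. Thus $q_j$
and $d_j$ are even in $j$, $q_0=-1$, $q_1=\sigma^2$ and $d_1=0$. Put
$g_j=c_j+(-1)^jc_{-j}$ for $j\ge1$. By \eqref{ode},
\begin{equation}\label{chain}
\begin{split}
y'&=\sigma^2ag_1-d_0y,\\
g_1'&=a(2y+q_2g_2),\\
g_j'&=a(q_{j+1}g_{j+1}-q_{j-1}g_{j-1})-d_jg_j,\qquad j\ge2 .
\end{split}
\end{equation}
Let $r=(\sum_{j\ge2}q_jg_j^2)^{1/2}$, so that $|q_2g_2|\le r$. In the derivative
of $r^2$ the coupling terms telescope, leaving
\begin{equation}\label{tail}
\tfrac12(r^2)'\le-a\,q_1g_1\,q_2g_2\le\sigma^2a|g_1|\,r .
\end{equation}
By \eqref{data}, initially $y=0$, $g_1=1$ and
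$r^2\le\frac1{50}<\frac{\sigma^2}4$.

Let $J\subset I_n$ be the maximal interval starting at $t_{n+1}$ on which
$g_1>0$. Since $d_0\le0$, the first equation of \eqref{chain} gives $y\ge0$ and
$y'\ge\sigma^2ag_1$ on $J$. Integrating \eqref{tail}, we get
$r\le\frac\sigma2+y$ on $J$. As $g_1'\ge a(2y-r)$, we arrive at
\begin{equation}\label{pair}
y'\ge\sigma^2ag_1,\qquad g_1'\ge a\big(y-\tfrac\sigma2\big)\qquad\text{on }J .
\end{equation}
Hence $Z=y-\frac\sigma2+\sigma g_1$ satisfies $Z'\ge\sigma aZ$ and
$Z(t_{n+1})=\frac\sigma2$, and so $Z\ge\frac\sigma2e^{\sigma s}$. Using
\eqref{pair} again,
\[
g_1'+\sigma ag_1\ge aZ\ge0,\qquad
y'+\sigma ay\ge\sigma aZ\ge\tfrac{\sigma^2}2\,ae^{\sigma s}.
\]
The first inequality gives $g_1\ge e^{-\sigma s}$ on $J$. Therefore $J=I_n$, and
$y'\ge0$ throughout. The second integrates to
$y\ge\frac\sigma2\sinh(\sigma s)$.
\end{proof}

\subsection{Concluding the proof of Proposition \ref{prop-main}}

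By \eqref{energy} and \eqref{ode}, the series \eqref{ansatz} is a smooth solution
of \eqref{lin}. By Lemma \ref{le-growth} and $s_n\ge200$,
\[
\bar y=y(t_n)\ge0.16\sinh(0.32\,s_n)\ge e^{0.3\,s_n}.
\]
The first claim of Lemma \ref{le-energy}, with \eqref{q} and \eqref{data}, gives
at $t=t_n$
\[
\frac1{10}\sum_{k_1\ne1}c_k^2\le12,\qquad
\frac1{10}\sum_{k\ne k_*}c_k^2\le12+\bar y^2 .
\]
Since $120/\bar y^2\le\frac1{100}$, the coefficients $c_k(t_n)/\bar y$ satisfy
\eqref{adm}. So $m(t_n)$ is $n$-admissible with amplitude
$\beta_n=\beta_{n+1}e^{-D|I_n|}\bar y$. Since
$D\le4\lambda^{\gamma n}\le s_n/50$, this proves \eqref{gain}.

Finally, \eqref{ansatz} and \eqref{energy} give
\[
\sup_{I_n}\|m\|_N\le C_{N,\eps}\,e^{\eps s_n}
\big(\|m(t_{n+1})\|_N+\lambda^{nN}e^D\beta_n\big).
\]
As $\log(\lambda^{nN}e^D)=o(s_n)$ for $n\to\infty$, this bound with $\eps/2$ in
place of $\eps$ implies \eqref{upper}. \qed

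\section{Proof of Theorem \ref{thm}}\label{sec-proof}

Let $L\ge2$. The function $\cos(M^Lk_*\cdot x)$ is $L$-admissible. Start from it
at time $t_L$ and apply Proposition \ref{prop-main} for $n=L-1,\dots,1$. This
gives a smooth solution $m^L$ of \eqref{lin} on $[t_L,1]$, with amplitudes
$\beta_L,\dots,\beta_1$. Multiply $m^L$ by a positive constant so that
$\beta_1=1$; this preserves \eqref{gain} and \eqref{upper}. By \eqref{gain},
\[
\beta_n\le e^{-\Sigma_n/4},\qquad\text{where }\ \Sigma_n=s_1+\dots+s_{n-1}.
\]

Fix $N$ and take $\eps=\frac1{128}$. Let $h_n=\sup_{I_n}\|m^L\|_N$ for $n<L$, let
$h_L=\|m^L(t_L)\|_N$, and let $h_{L+1}=0$. There is $C\ge1$, independent of $n$
and $L$, such that
\[
h_n\le Ce^{\eps s_n}(h_{n+1}+\beta_n),\qquad1\le n\le L .
\]
For $n<L$ this is \eqref{upper}, and for $n=L$ it follows from
$h_L=\sqrt2\,\pi\lambda^{LN}\beta_L$. Since $s_{l+1}\le16s_l$, we have
$\Sigma_{l+1}\le s_1+16\Sigma_l$. Also $\Sigma_l\ge200(l-1)^2$. Iterating the
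recursion, we obtain
\[
h_n\le\sum_{l=n}^LC^le^{\eps\Sigma_{l+1}}\beta_l
\le e^{\eps s_1}\sum_{l\ge n}C^le^{-\Sigma_l/8}\le C_Ne^{-n^2}.
\]
Each space-time derivative of $p$ and $T[p]$ on $I_n$ grows at most exponentially
in $n$. So \eqref{lin} and induction on $j$ give constants $C_{j,N}$, independent
of $L$, with
\begin{equation}\label{flat}
\sup_{I_n}\|\partial_t^jm^L\|_N\le(C_{j,N})^n\,e^{-n^2},\qquad n<L .
\end{equation}

By the Arzel\`a--Ascoli theorem, a subsequence of $m^L$ converges with all
derivatives on compact subsets of $(0,1]\times\TT$. The limit $m$ has zero mean
and solves \eqref{lin}. It is nonzero, because the coefficient of
$\cos(Mk_*\cdot x)$ in $m(1)$ equals $1$. By \eqref{flat}, $m$ and all its
derivatives tend to zero as $t\to0$. Set $m(0)=0$, and
$m(t)=e^{-\nu(t-1)\Lambda^\gamma}m(1)$ for $t>1$. Then $m$ solves \eqref{lin} for
all $t>0$, and it is smooth with bounded derivatives on $[0,\infty)\times\TT$.

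Now define
\[
\theta=p+m,\qquad\widetilde\theta=p-m,\qquad
f=\partial_tp+\nu\Lambda^\gamma p+T[m]\cdot\nabla m .
\]
By \eqref{reg-p} these functions have the stated regularity, and
$\theta-\widetilde\theta=2m$ is smooth and nonzero. Since $T[p]\cdot\nabla p=0$,
both \eqref{lin} and \eqref{force} hold. So $\theta$ and $\widetilde\theta$ solve
\eqref{sqg} classically for $t>0$.

Choose $\alpha\in(-\frac12,1-\gamma)$, which is possible as $\gamma<\frac32$.
Since $C^\alpha\subset H^{-1/2}$, both solutions are continuous on $[0,\infty)$
with values in $\dot H^{-1/2}$, and they vanish at $t=0$. Likewise $f$ is bounded
in $\dot H^{-2}$. Test the equation with $\psi$ on $[\tau,\infty)\times\TT$ and
let $\tau\to0$. This gives the identity in Definition \ref{def-weak} with
$\theta_0=0$. \qed

\appendix

\section{Continuous solutions for $\gamma\ge1$}\label{sec-app}

We justify the last claim of Remark \ref{rem-time}. It is a variant of a
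uniqueness criterion of Marchand \cite{Mar}. Let $R_j=\partial_j\Lambda^{-1}$. We
use the periodic forms of two classical facts: $R_j$ is bounded from $L^\infty$
to $BMO$, and $\|[v,R_j]\|_{L^2\to L^2}\le C\|v\|_{BMO}$ \cite{CRW}.

\begin{Lemma}
Let $\gamma\ge1$. Two weak solutions of \eqref{sqg} that are continuous on
$[0,\infty)\times\TT$ and have the same datum and force are equal.
\end{Lemma}

\begin{proof}
Write the solutions as $p\pm m$ and work on a bounded time interval. Then
$m(0)=0$ and
\[
\partial_tm+\Lambda^\gamma m=-\nabla\cdot\big(mT[p]+pT[m]\big),\qquad
mT[p]+pT[m]\in C_t^0L_x^2 .
\]
Pair this equation with $\Lambda^{-1}m$ one Fourier mode at a time, and sum.
Since $\gamma\ge1$, $T[m]\cdot\nabla\Lambda^{-1}m=0$, and $R_j$ is
skew-symmetric,
\[
\tfrac12\|m(t)\|_{\dot H^{-1/2}}^2+\int_0^t\|m\|_{L^2}^2
\le\frac12\sum_{j=1}^2\int_0^t\big\langle m,[v_j,R_j]m\big\rangle,\qquad v=T[p].
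\]
Split $p$ into a Fej\'er mean in $x$ and a uniformly small remainder. By the two
facts above, the remainder contributes at most $\int_0^t\|m\|_{L^2}^2$ if the
order of the mean is large. The Fej\'er mean contributes at most
$C\int_0^t\|m\|_{\dot H^{-1/2}}^2$, because it has finitely many frequencies $l$
and $\big|\frac{k+l}{|k+l|}-\frac k{|k|}\big|\le\frac{2|l|}{|k|}$. Gr\"onwall's
inequality gives $m=0$.
\end{proof}

\end{document}
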